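\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\PV}{\operatorname{PV}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bx}{\mathbf x}

\title{Massive Loop Kernels and a Nonlocal Divergence\\
for the Light-Cone-Smeared Scalar Propagator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the Lorentzian Fourier transform of every power of the massive, light-cone-smeared scalar propagator of Krein-space quantization, including the complete massive one-loop bubble. The massless pole that cancels in the propagator reappears in the bubble, and no change of the real smearing profile removes it. We then prove that the three-loop self-energy of $\lambda\phi^4$ theory grows linearly with the size of the interaction region, for every mass and every constant Gaussian width. Its coefficient is found exactly and cannot be absorbed by local counterterms.
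\end{abstract}

\section{Introduction}

In Krein-space quantization the internal lines of a Feynman graph carry the principal-value propagator \cite{ta02}. Its delta function on the light cone becomes a Gaussian when metric fluctuations are treated as in Ref.~\cite{Ford}. For a constant width the resulting kernel is bounded. This observation underlies one-loop calculations \cite{RT,FTZ} and the assertion that the theory is finite at all orders \cite[Sec.~4]{T22}. A constant width has also been used at one loop with the complex Feynman propagator \cite{Matsui}.

Takook \cite{T26} recently obtained the exact Fourier transform of the smeared Krein propagator and showed that its massless pole cancels when $m>0$. That work also evaluates the massless bubble. It leaves two of the three terms of the massive bubble unevaluated. It also leaves open whether general amplitudes are finite or need renormalization, and how the answer depends on the averaging of products.

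We extend the transform to every power of the massive propagator, which gives the bubble and the sunset kernels at all loop orders. For any real profile $g$ in a broad class, the bubble has a massless pole with residue $-4\pi\int g^2\,\dd u\ne0$. We use this to settle the finiteness question for off-shell perturbation theory in the negative. A chain of two bubbles has no infinite-volume limit, and closing the chain gives a self-energy that diverges at spacelike momenta. The latter divergence survives all local counterterms. The chain also diverges when whole products are averaged with arbitrary Poincar\'e-invariant correlations. For a massless field with a power-law width, it converges exactly when the variance grows faster than the spatial distance.

Several of our tools are classical. Bessel-kernel formulas for Lorentz-invariant Fourier transforms appear in Refs.~\cite{Wurm,BR}; we derive the version needed here in order to control the null cone. We also use the random-flight representation of Bessel products \cite[Sec.~13.48]{Watson} and the idea of a radiation field \cite{Friedlander}. The infinite volume of the Lorentz group is a known obstacle to invariant regulators \cite{Polonyi}. The closest precedent for our divergence is due to Zahn \cite{Zahn}, who found that two insertions of a singular subgraph require nonlocal counterterms on noncommutative Minkowski space.

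\section{Conventions and the class of smearing models}

The signature is $(+,-,-,-)$, and
\begin{equation}
y=x-x',\qquad q=p^2,\qquad
\F[f](p)=\widetilde f(p)=\int\dd^4y\,e^{ip\cdot y}f(y),
\end{equation}
with transforms taken in $\mathcal S'(\R^4)$. The distribution $\PV(1/q)$ is the limit of $q/(q^2+\eta^2)$ as $\eta\downarrow0$. The letters $C$ and $c$ denote positive constants that may change from line to line.

We consider propagators $G(y)=g(y^2)$. A profile $g$ is called \emph{admissible} if it is real, continuous except at finitely many points, not zero almost everywhere, and satisfies
\begin{equation}\label{eq:adm}
|g(u)|\le C(1+|u|)^{-3/4}.
\end{equation}
The \emph{Gaussian model} of Ref.~\cite{T26}, with $\mu>0$ and $m\ge0$, has the admissible profile $g=k_\mu+b_m$, where
\begin{equation}\label{eq:model}
\begin{aligned}
k_\mu(u)&=\kappa\,e^{-u^2/(4\mu^2)},&\qquad
\kappa&=-\frac1{8\pi^{3/2}\mu},\\
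b_m(u)&=\beta\,\theta(u)\,\frac{2J_1(m\sqrt u)}{m\sqrt u},&
\beta&=\frac{m^2}{16\pi},
\end{aligned}
\end{equation}
and $b_0=0$. The profile $\pi k_\mu+b_m$ of Ref.~\cite{T22} is admissible, and so is the profile in which the tail is also convolved with a Gaussian. For $K_\mu(y)=k_\mu(y^2)$, the result of Ref.~\cite{T26} reads
\begin{equation}\label{eq:known}
\widetilde K_\mu(p)=\frac{\sqrt\pi}{q}H\!\left(\frac{\mu^2q^2}{64}\right),\qquad
H(z)=G^{2,0}_{0,3}\!\left(z\,\middle|\begin{matrix}-\\0,1,\frac12\end{matrix}\right),\qquad q\ne0.
\end{equation}
It is shown there that $\widetilde K_\mu-1/q\to0$ as $q\to0$, and that $\widetilde K_\mu=O(|q|^{-N})$ at infinity for every $N$.

The kernels to be computed, and their associated integrals, are
\begin{equation}
\B_n=\F[G^n],\qquad A_n=\int_\R g(u)^n\,\dd u,\qquad n\ge2.
\end{equation}
Thus $\B_2$ is the bubble and $\B_n$ is the $(n-1)$-loop sunset.

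For general graphs of the interaction $-\lambda\phi^4/4!$ we use the rules of Ref.~\cite{T26}, with the usual adiabatic switching \cite{EG}. Each line carries $iG$ and each vertex carries $-i\lambda\chi_L(x)$, where
\begin{equation}
\chi_L(x)=\chi(x/L),\qquad \chi\in C_c^\infty(\R^4),\qquad 0\le\chi\le1,
\end{equation}
and $\chi=1$ near the origin. Vacuum graphs are discarded, and self-contractions may be assigned any finite values. Every graph is then well defined at finite $L$. Finiteness of the theory requires its connected and one-particle-irreducible (1PI) kernels to converge as distributions when $L\to\infty$.

\section{Distributional Fourier transform of a general profile}

Let $f$ be bounded and measurable, with
\begin{equation}\label{eq:class}
\int_\R|f(u)|(1+|u|)^{1/4}\,\dd u<\infty .
\end{equation}
By \eqref{eq:adm}, this includes $f=g^n$ for all $n\ge2$. For $\varphi\in\mathcal S(\R^4)$, four Fresnel integrations give
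\begin{equation}
E_\varphi(\alpha):=\int\dd^4y\,e^{i\alpha y^2}\widetilde\varphi(y)
=-i\pi^2\frac{\sgn\alpha}{\alpha^2}\int\dd^4p\,e^{-iq/(4\alpha)}\varphi(p),\qquad\alpha\ne0.
\end{equation}
The first expression is bounded and the second is $O(\alpha^{-2})$, so $E_\varphi$ is integrable. It is the Fourier transform of the image of the finite measure $\widetilde\varphi\,\dd^4y$ under $y\mapsto y^2$. Fourier inversion therefore yields
\begin{equation}\label{eq:push}
\F[f(y^2)][\varphi]=\int\dd u\,f(u)N_\varphi(u),\qquad
N_\varphi(u)=\frac1{2\pi}\int\dd\alpha\,e^{-i\alpha u}E_\varphi(\alpha).
\end{equation}
Insert the factor $\exp[-\eta(|\alpha|+1/(4|\alpha|))]$, which is removable by dominated convergence. Combining $\alpha$ with $-\alpha$ and putting $\tau=1/(4\alpha)$, we find
\begin{equation}\label{eq:N}
N_\varphi(u)=-4\pi\lim_{\eta\downarrow0}\int\dd^4p\,\varphi(p)\,
\im\int_0^\infty\dd\tau\,e^{-a\tau-b/(4\tau)},
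\end{equation}
where $a=\eta-iq$ and $b=\eta-iu$.

The inner integral equals $\Psi(ab)/a$ \cite[Sec.~10.32]{DLMF}, where
\begin{equation}\label{eq:Psi}
\Psi(w)=\sqrt w\,\mathrm K_1(\sqrt w),\qquad
|\Psi(w)-1|\le C|w|^{1/4}\quad(|\arg w|\le\pi).
\end{equation}
Here $\mathrm K_1$ is the modified Bessel function, and the bound follows from its expansions at zero and infinity. Define
\begin{equation}
\Phi(x)=\re\Psi(-x\pm i0)=
\begin{cases}
\sqrt{-x}\,\mathrm K_1(\sqrt{-x}),&x<0,\\[2pt]
-\frac\pi2\sqrt x\,Y_1(\sqrt x),&x>0.
\end{cases}
\end{equation}
This function solves $4x\Phi''+\Phi=0$ for $x\neq0$. Its series is \cite[Sec.~10.31]{DLMF}
\begin{equation}\label{eq:Phiseries}
\Phi(x)=1+\sum_{k\ge1}\frac{(-x/4)^k}{k!\,(k-1)!}
\Bigl[\ln\frac{|x|}4-\psi(k)-\psi(k+1)\Bigr],
\end{equation}
with $\psi=\Gamma'/\Gamma$.

Now write $\Psi(ab)/a=1/a+(\Psi(ab)-1)/a$. The imaginary part of the first term tends to $\PV(1/q)$. For $\eta\le1$ the second term is bounded by $C(1+|u|)^{1/4}|q|^{-3/4}$. This majorant is integrable against $|\varphi|$, because $\int\dd p^0\,|q|^{-3/4}=C|\mathbf p|^{-1/2}$. Dominated convergence in \eqref{eq:N}, followed by Fubini's theorem in \eqref{eq:push}, gives
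\begin{equation}\label{eq:master}
\boxed{\;\F[f(y^2)](p)=-4\pi\Bigl(\int f\,\dd u\Bigr)\PV\frac1q
-\frac{4\pi}{q}\int\dd u\,f(u)\bigl[\Phi(uq)-1\bigr].\;}
\end{equation}
The last term is a locally integrable function, bounded by $C|q|^{-3/4}$. There is no further contribution on the null cone or at $p=0$. Hence the whole distribution is determined by its values $-(4\pi/q)\int f(u)\Phi(uq)\,\dd u$ at $q\ne0$.

\section{Meijer \texorpdfstring{$G$}{G} representation of the massive kernels}

In the Gaussian model, expand $g^n=(k_\mu+b_m)^n$ and set $\mu_l=\mu/\sqrt l$. The pure Gaussian term is $k_\mu^n=\kappa^{n-1}n^{-1/2}k_{\mu_n}$, so \eqref{eq:known} gives its transform. The remaining terms occur only for $m>0$.

Consider first the pure tail. By \eqref{eq:Psi}, the function
\begin{equation}
S_n(w)=\int_0^\infty\dd u\,b_m(u)^n\,\Psi(uw),\qquad n\ge2,
\end{equation}
is holomorphic off $(-\infty,0]$ and continuous up to each side of the cut. Let $\omega_1,\dots,\omega_n$ be independent uniform unit vectors in Euclidean $\R^4$, and let $M_n=m|\omega_1+\dots+\omega_n|$. Each $\omega_j$ has characteristic function $2J_1(|\xi|)/|\xi|$, and their sum is isotropic. Therefore
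\begin{equation}
\Bigl[\frac{2J_1(mr)}{mr}\Bigr]^n=\mathbb E\,\frac{2J_1(M_nr)}{M_nr}.
\end{equation}
For $w>0$ we have \cite[6.521.2]{GR}
\begin{equation}
\int_0^\infty\dd r\,r\,J_1(Mr)\,\mathrm K_1(\sqrt w\,r)=\frac{M}{\sqrt w\,(w+M^2)}.
\end{equation}
The substitution $u=r^2$, Fubini's theorem and analytic continuation in $w$ now give
\begin{equation}\label{eq:Sn}
S_n(w)=4\beta^n\,\mathbb E\,\frac1{w+M_n^2}.
\end{equation}
This average is an integral over $n-1$ angles. Indeed, $M_1=m$ and $M_{j+1}^2=M_j^2+m^2+2mM_j\cos\vartheta_j$, where the $\vartheta_j\in[0,\pi]$ are independent with density $(2/\pi)\sin^2\vartheta$. For $n=2$ it is elementary:
\begin{equation}\label{eq:S2}
S_2(w)=\frac{8\beta^2}{\pi}\int_0^\pi\frac{\sin^2\vartheta\,\dd\vartheta}{w+2m^2+2m^2\cos\vartheta}
=\frac{w+2m^2-\sqrt w\sqrt{w+4m^2}}{128\pi^2}.
\end{equation}

The mixed terms reduce to the functions
\begin{equation}
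T_j(x)=\int_0^\infty\dd t\,t^je^{-t^2}\Phi(4xt),\qquad j=0,1,\dots
\end{equation}
The Mellin transform of $\Psi$ is $4^s\Gamma(s)\Gamma(s+1)$ for $\re s>0$. We insert its inverse, integrate over $t$, put $s=2v$ and apply the duplication formula. For $w>0$ the result is
\begin{equation}\label{eq:MB}
\int_0^\infty\!\dd t\,t^je^{-t^2}\Psi(4wt)
=\frac1{2\pi}\int_{\re v=\frac14}\frac{\dd v}{2\pi i}\,
\Gamma(v)\Gamma(v+\tfrac12)^2\Gamma(v+1)\Gamma(\tfrac{j+1}2-v)
\Bigl(\frac w4\Bigr)^{-2v}.
\end{equation}
By Stirling's formula, the contour integral converges absolutely for $|\arg w|<5\pi/4$. The identity thus extends to $\arg w=\pm\pi$, and
\begin{equation}\label{eq:Tmeijer}
T_j(x)=\frac1{2\pi}\re\,G^{4,1}_{1,4}\!\left(\frac{x^2}{16}\,e^{2\pi i\theta(x)}\,\middle|
\begin{matrix}\frac{1-j}2\\[2pt]0,\frac12,\frac12,1\end{matrix}\right).
\end{equation}
The phase specifies the sheet for $x>0$. Termwise integration of \eqref{eq:Phiseries} gives the equivalent series, convergent for all $x\ne0$,
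\begin{equation}\label{eq:Tseries}
T_j(x)=\frac12\Gamma(\tfrac{j+1}2)+\frac12\sum_{k\ge1}
\frac{(-x)^k\,\Gamma(\frac{j+k+1}2)}{k!\,(k-1)!}
\Bigl[\ln|x|+\tfrac12\psi(\tfrac{j+k+1}2)-\psi(k)-\psi(k+1)\Bigr].
\end{equation}

Define positive rational numbers $c_{k,j}$ by
\begin{equation}
\sum_{j\ge0}c_{k,j}\,\xi^j=\Bigl(\sum_{j\ge0}\frac{\xi^j}{j!\,(j+1)!}\Bigr)^k.
\end{equation}
Then $b_m(u)^k=\beta^k\sum_jc_{k,j}(-m^2u/4)^j$ for $u>0$. The sum of the absolute values is at most $\beta^ke^{km\sqrt u}$, so this series can be integrated term by term against $k_\mu(u)^l\Phi(uq)$ when $l\ge1$. Setting $u=2\mu_lt$ and collecting all terms, we obtain, for $n\ge2$ and $q\ne0$,
\begin{equation}\label{eq:Bn}
\boxed{\begin{aligned}
\B_n(p)={}&\frac{\kappa^{n-1}}{\sqrt n}\widetilde K_{\mu_n}(p)-\frac{4\pi}q\re S_n(-q+i0)\\
&-\frac{8\pi}q\sum_{l=1}^{n-1}\binom nl\kappa^l\beta^{n-l}\mu_l
\sum_{j\ge0}c_{n-l,j}\Bigl(-\frac{\mu_lm^2}2\Bigr)^jT_j\Bigl(\frac{\mu_lq}2\Bigr).
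\end{aligned}}
\end{equation}
By \eqref{eq:master}, the distribution $\B_n$ is $-4\pi A_n\PV(1/q)$ plus the locally integrable function $\B_n(p)+4\pi A_n/q$.

For $n=2$, Eq.~\eqref{eq:S2} gives the complete massive bubble. With $(x)_+=\max(x,0)$,
\begin{equation}\label{eq:B2}
\boxed{\begin{aligned}
\B_2(p)={}&-\frac{H(\mu^2q^2/128)}{8\sqrt2\,\pi\mu\,q}
+\frac1{32\pi}\left[1-\frac{2m^2}q-\sqrt{\Bigl(1-\frac{4m^2}q\Bigr)_+}\,\right]\\
&+\frac{m^2}{8\pi^{3/2}q}\sum_{j\ge0}\frac{(-\mu m^2/2)^j}{j!\,(j+1)!}\,T_j\Bigl(\frac{\mu q}2\Bigr).
\end{aligned}}
\end{equation}
The first term is the massless bubble of Ref.~\cite{T26}.

\section{Infrared and large-invariant-momentum behavior}

\subsection{Return of the massless pole}

For any admissible profile, \eqref{eq:master} with $f=g^2$ gives
\begin{equation}\label{eq:pole}
\boxed{\;\B_2(p)=-4\pi A_2\,\PV\frac1q+O(|q|^{-3/4}),\qquad A_2=\int_\R g(u)^2\,\dd u>0.\;}
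\end{equation}
In the propagator, the light-cone term and the tail contribute massless poles of opposite sign. In the bubble the residue is proportional to the integral of a square, so no choice of mass, normalization or admissible profile makes it vanish. The same holds for every even $n$.

In the Gaussian model, expansion of \eqref{eq:B2} at $q=0$ gives
\begin{align}
\B_2(p)&=-4\pi A_2\,\PV\frac1q-\frac m{16\pi}\frac{\theta(-q)}{\sqrt{-q}}+O\bigl(\bigl|\ln|\mu q|\bigr|\bigr),\\
A_2&=\frac1{64\pi^{5/2}}\Bigl[\frac{\sqrt2}\mu
-m^2\sum_{j\ge1}\frac{\Gamma(\frac{j+1}2)}{j!\,(j+1)!}\Bigl(-\frac{\mu m^2}2\Bigr)^j\Bigr].\label{eq:A2}
\end{align}
The error estimate for the mixed term follows from $|\Phi(x)-1|\le C|x|(1+|\ln|x||)$ and the Gaussian decay of $k_\mu b_m$. A nonzero mass thus adds an inverse-square-root singularity on the spacelike side of the cone.

\subsection{Large invariant momentum}

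Let $f$ be smooth on $[0,\infty)$ and rapidly decreasing with all its derivatives. Put $I[f]=\int_0^\infty f(u)\Phi(uq)\,\dd u$. Since $\Phi(uq)=-(4u/q)\,\partial_u^2\Phi(uq)$, two integrations by parts give
\begin{equation}
I[f]=-\frac4q\bigl\{f(0)+I[(uf)'']\bigr\}.
\end{equation}
Applying this identity three times, and then using $I=O(|q|^{1/4})$, shows that $I[f]=-4f(0)/q+O(q^{-2})$. We take $f=2k_\mu b_m$ and expand the square root in \eqref{eq:B2} to obtain
\begin{equation}
\B_2(p)=\Bigl(\frac{m^4}{16\pi}-\frac{m^2}{4\pi^{3/2}\mu}\Bigr)\frac1{q^2}+O(|q|^{-3}),\qquad|q|\to\infty.
\end{equation}

\section{Coordinate-space growth and the three-loop self-energy}

\subsection{The chain of two bubbles}

The graphs above have no integrated vertex. We now consider the two-loop chain
\begin{equation}\label{eq:chain}
\mathcal C_L(x,x')=\int\dd^4z\,\chi_L(z)\,G(x-z)^2\,G(z-x')^2
\end{equation}
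for an arbitrary admissible profile. Its action on a product of test functions is
\begin{equation}
\mathcal C_L[\varphi_1\otimes\varphi_2]=\int\dd^4z\,\chi_L\,U_{\varphi_1}U_{\varphi_2},\qquad
U_\varphi=G^2*\varphi.
\end{equation}
Write $z=(t,r\bn)$ with $|\bn|=1$, and define $h_\rho(\tau)=g(\tau^2-\rho^2)^2$. Then
\begin{equation}\label{eq:U}
U_\varphi(t,r\bn)=\int\dd^3\bx\int\dd\tau\,h_\rho(\tau)\,\varphi(t-\tau,\bx),\qquad\rho=|r\bn-\bx|.
\end{equation}

We first show that $h_\rho$ concentrates at $\tau=\pm\rho$. Let $F$ be bounded and continuous. On $0<\tau<\rho/2$, the bound \eqref{eq:adm} gives $h_\rho=O(\rho^{-3})$. On $\tau>\rho/2$ we substitute $u=\tau^2-\rho^2$. Thus, as $\rho\to\infty$,
\begin{equation}\label{eq:approx}
\begin{aligned}
2\rho\int_0^\infty\dd\tau\,h_\rho(\tau)F(\tau-\rho)
&=\int_{-3\rho^2/4}^\infty\dd u\,\frac{\rho\,g(u)^2}{\sqrt{\rho^2+u}}\,
F\bigl(\sqrt{\rho^2+u}-\rho\bigr)+O(\rho^{-1})\\
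&\longrightarrow A_2F(0).
\end{aligned}
\end{equation}
The limit follows by dominated convergence, since $\rho/\sqrt{\rho^2+u}\le2$ on the integration range. For bounded $\rho$ we have $h_\rho(\tau)\le C(1+|\tau|)^{-3}$. Together with \eqref{eq:approx} for $F=1$, this gives $\|h_\rho\|_1\le C/(1+\rho)$ for all $\rho\ge0$. Young's inequality and $1+r\le(1+\rho)(1+|\bx|)$ then imply
\begin{equation}\label{eq:Ubound}
\|U_\varphi(\cdot,r\bn)\|_2\le\frac C{1+r}\int\dd^3\bx\,(1+|\bx|)\,\|\varphi(\cdot,\bx)\|_2,
\end{equation}
where the norms refer to the time variable.

Take $\varphi\in C_c^\infty(\R^4)$ and fix $\bx$. Apply \eqref{eq:approx} to $F=1$ and to $F(s)=\|\varphi(\cdot-s,\bx)-\varphi(\cdot,\bx)\|_2$. Since $h_\rho$ is even, $2\rho$ times the inner integral in \eqref{eq:U} differs from $A_2[\varphi(t-\rho,\bx)+\varphi(t+\rho,\bx)]$ by $o(1)$ in $L^2(\dd t)$. Moreover, $\rho=r-\bn\cdot\bx+O(1/r)$. Integrating over $\bx$, with the majorant used in \eqref{eq:Ubound}, gives
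\begin{equation}\label{eq:rad}
2r\,U_\varphi(t,r\bn)=A_2\bigl[R_\varphi(t-r,\bn)+R_\varphi(t+r,-\bn)\bigr]+o(1)
\quad\text{in }L^2(\dd t)
\end{equation}
for each $\bn$. Here
\begin{equation}
R_\varphi(s,\bn)=\int\dd^3\bx\,\varphi(s+\bn\cdot\bx,\bx)
\end{equation}
has compact support in $s$.

The substitution $r=L\sigma$ yields
\begin{equation}
\frac{\mathcal C_L[\varphi_1\otimes\varphi_2]}L
=\int_0^\infty\dd\sigma\int\dd\Omega(\bn)\int\dd t\,
\chi(t/L,\sigma\bn)\,r^2U_{\varphi_1}U_{\varphi_2}\Big|_{r=L\sigma}.
\end{equation}
The $t$ integral is uniformly bounded by \eqref{eq:Ubound}, and it vanishes outside a fixed bounded range of $\sigma$. The two terms in \eqref{eq:rad} have disjoint supports for large $r$, and $t/L\to\pm\sigma$ on these supports. For $\sigma>0$ the $t$ integral therefore tends to
\begin{equation}
\frac{A_2^2}4\sum_\pm\chi(\pm\sigma,\sigma\bn)\int\dd s\,R_{\varphi_1}(s,\pm\bn)R_{\varphi_2}(s,\pm\bn).
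\end{equation}
The $s$ integral with the upper sign is the action of $\delta(y^0-\bn\cdot\mathbf y)$ on $\varphi_1\otimes\varphi_2$. In the other term we replace $\bn$ by $-\bn$. Define
\begin{equation}\label{eq:W}
\begin{aligned}
\ell(\bn)&=\int_\R\dd\sigma\,\chi(\sigma,\sigma\bn)>0,\\
W(y)&=\frac14\int\dd\Omega(\bn)\,\ell(\bn)\,\delta(y^0-\bn\cdot\mathbf y)
=\frac{\pi\,\bar\ell(y)}{2|\mathbf y|}\,\theta(-y^2),
\end{aligned}
\end{equation}
where $\bar\ell(y)$ is the mean of $\ell$ over the circle $\bn\cdot\mathbf y=y^0$. Dominated convergence in $(\sigma,\bn)$ proves, on products of test functions,
\begin{equation}\label{eq:growth}
\boxed{\;\lim_{L\to\infty}L^{-1}\,\mathcal C_L(x,x')=A_2^2\,W(x-x').\;}
\end{equation}

We need this limit on a larger class of functions. The measures $L^{-1}\mathcal C_L\,\dd^4x\,\dd^4x'$ are positive. By \eqref{eq:Ubound}, they are uniformly bounded on $\varphi_0\otimes\varphi_0$, where $\varphi_0(x)=(1+|x^0|+|\bx|)^{-6}$. Uniform approximation by sums of products therefore extends \eqref{eq:growth} to $C_c(\R^8)$. The limit has a locally integrable density, so approximation from above and below extends it to bounded, compactly supported functions that are continuous almost everywhere. Finally, the bound on $\varphi_0\otimes\varphi_0$ controls the tails of rapidly decreasing functions uniformly in $L$. It follows that \eqref{eq:growth} holds in $\mathcal S'(\R^8)$, and that it remains valid after both sides are multiplied by $G(x-x')$. Factors $\chi_L(x)\chi_L(x')$ on the left do not change the limit.

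\subsection{Closing the chain}

The Fourier transform of $W$ is supported on $p^2=0$, as the first expression for it in \eqref{eq:W} shows. One might therefore hope to avoid the divergence by using nonnull external momenta. This fails once the chain is placed inside a loop.

Joining $x$ to $x'$ by one more line gives a three-loop 1PI two-point graph with symmetry factor $1/4$:
\begin{equation}\label{eq:Pi}
\Pi_L(x,x')=\frac{(-i\lambda)^3\,i^5}4\,\chi_L(x)\chi_L(x')\,G(x-x')\,\mathcal C_L(x,x').
\end{equation}
By the preceding argument, for every admissible profile,
\begin{equation}\label{eq:Pilimit}
L^{-1}\Pi_L(x,x')\longrightarrow D(y):=-\frac{\lambda^3A_2^2}4\,G(y)W(y)
\quad\text{in }\mathcal S'(\R^8).
\end{equation}

In the Gaussian model $GW=K_\mu W$, since the tail vanishes at spacelike separation. To transform $D$, parametrize the null plane in \eqref{eq:W} by $y=(s,s\bn+\mathbf y_\perp)$, so that $y^2=-|\mathbf y_\perp|^2$. The $s$ integral gives $2\pi\delta(p^0-\bn\cdot\mathbf p)$, which sets $|\mathbf p_\perp|^2=-q$. The transverse integral is then
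\begin{equation}
\Lambda(q)=\pi\int_0^\infty\dd u\,k_\mu(u)J_0(\sqrt{-qu})
=-\frac1{8\sqrt\pi}\sum_{k\ge0}\frac{\Gamma(\frac{k+1}2)}{(k!)^2}\Bigl(\frac{\mu q}2\Bigr)^k.
\end{equation}
The angular integral reproduces $W(p)$, so that $\F[K_\mu W]=2\pi W(p)\Lambda(q)$. Hence
\begin{equation}\label{eq:D}
\boxed{\;\widetilde D(p)=-\frac{\pi^2\lambda^3A_2^2}4\,
\frac{\bar\ell(p)}{|\mathbf p|}\,\theta(-q)\,\Lambda(q),\;}
\end{equation}
with $A_2$ given by \eqref{eq:A2}. The function $\Lambda$ is entire and $\Lambda(0)=-1/8$, so its zeros are isolated. The graph consequently diverges linearly in $L$ on every nonempty open set of spacelike momenta, for all $m\ge0$ and $\mu>0$. Its coefficient is neither polynomial nor Lorentz invariant.

\subsection{Other graphs and local counterterms}

It remains to exclude cancellations. We allow all local counterterms that are even in $\phi$, with finitely many derivatives and with smooth, compactly supported coefficients depending arbitrarily on $L$. As usual they start at one loop, so a counterterm with $2k$ legs is of order $\lambda^k$ or higher.

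Assume that the one-loop theory is finite. Specifically, assume that the order-$\lambda$ connected two-point function $\Delta_L$ and the order-$\lambda^2$ 1PI four-point kernel converge as distributions. Cancelling the tadpole, with no other counterterm, achieves this. The four-point kernel consists of the three bubbles and the quartic counterterm vertex $X_L$. The bubbles converge, and therefore so does $X_L$.

Restrict the complete order-$\lambda^3$ 1PI two-point kernel $\Pi^{\rm tot}_L$ to the open set
\begin{equation}
\mathcal O=\{(x,x'):(x-x')^2<0\},
\end{equation}
where $G=K_\mu$ is smooth. Graphs with both external legs on one vertex do not contribute there; this includes all third-order counterterms. In every other 1PI graph, each of the two external vertices has at least four legs, and by the order counting exactly four. Neither has a self-contraction, which would make the graph reducible.

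If there is no third vertex, the graph is a sunset with one vertex $X_L$. Testing it with $\Theta\in C_c^\infty(\mathcal O)$ amounts, for large $L$ and up to a constant, to applying $X_L(x_1,\dots,x_4)$ to
\begin{equation}
\int\dd^4x'\,\Theta(x_1,x')\prod_{i=2}^4G(x_i-x'),
\end{equation}
or to the same expression with the arguments of $\Theta$ exchanged. This function is compactly supported in $x_1$ and smooth near the total diagonal, which contains the support of $X_L$. The contribution therefore converges.

Otherwise there are three first-order vertices $x,x',z$. If $k$ lines join $x$ to $x'$, then $3-k$ lines join each of them to $z$. Since $z$ is connected to the graph and has at most four legs, $k$ is $1$ or $2$. The graphs with $k=2$ sum to a constant multiple of $\chi_L(x)\chi_L(x')G(x-x')^2\Delta_L(x,x')$, which converges on $\mathcal O$. The graph with $k=1$ is \eqref{eq:Pi}. We conclude that
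\begin{equation}\label{eq:nogo}
\boxed{\;L^{-1}\,\Pi^{\rm tot}_L\longrightarrow-\frac{\lambda^3A_2^2}4\,K_\mu W\ne0
\quad\text{in }\mathcal D'(\mathcal O).\;}
\end{equation}
Thus any choice of local counterterms that keeps the Gaussian model finite at one loop leaves it divergent at three loops. With $K_\mu$ replaced by $G$, the proof covers every admissible profile that is smooth and not identically zero on $u<0$. In particular it covers the propagator of Ref.~\cite{T22}.

\section{Higher orders and metric correlations}

A symmetry argument extends the divergence beyond these graphs, although it gives no rate. Let $x-x'$ be spacelike. Let $F(z_1,\dots,z_k)\ge0$, $k\ge1$, be measurable and invariant under the proper orthochronous Poincar\'e transformations that fix $x$ and $x'$. Choose coordinates with $x'=0$ and $x$ on the third spatial axis. A boost of unit rapidity along the first axis fixes both points, preserves volume, and multiplies $z_1^+=z_1^0+z_1^1$ by $e$. The regions $e^j\le|z_1^+|<e^{j+1}$, $j\in\mathbb Z$, therefore all contribute the same amount to the integral of $F$. They partition the domain up to a null set, so
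\begin{equation}\label{eq:zeroinf}
\int\dd^4z_1\cdots\dd^4z_k\,F\in\{0,\infty\}.
\end{equation}

Consider first the massless Gaussian model, with self-contractions omitted and no other subtractions. Every 1PI two-point graph of order $\lambda^n$ has $2n-1$ lines. Since $K_\mu<0$ everywhere, all these integrands are nowhere zero and have the same phase. For $n\ge3$, each graph contributing on $\mathcal O$ has an integrated vertex, and a closed bubble chain provides at least one such graph. Equation \eqref{eq:zeroinf} and Fatou's lemma show that the self-energy diverges at every spacelike separation, at every order $n\ge3$.

Now drop the assumption that each line is averaged separately. Let $\mathsf G(x,x')$ be a real, symmetric, jointly measurable random function with a Poincar\'e-invariant law. We assume only that it is not almost surely zero almost everywhere. The averaged chain is
\begin{equation}
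\mathsf C(x,x')=\int\dd^4z\,\bigl\langle\mathsf G(x,z)^2\,\mathsf G(z,x')^2\bigr\rangle.
\end{equation}
By \eqref{eq:zeroinf}, it takes only the values $0$ and $\infty$ on $\mathcal O$. For a set of samples and points $z$ of positive measure, $\{x:\mathsf G(x,z)\ne0\}$ contains a bounded set $E$ of positive volume. The volume of $E\cap(E+y)$ is continuous in $y$ and positive at $y=0$, hence also for small spacelike $y$. Thus $E\times E$ meets $\mathcal O$ in positive measure, and Tonelli's theorem gives $\int_{\mathcal O}\mathsf C>0$. Consequently,
\begin{equation}
\boxed{\;\mathsf C(x,x')=+\infty\quad\text{on a subset of $\mathcal O$ of positive measure.}\;}
\end{equation}
No Poincar\'e-invariant correlations between such lines make the two-loop chain finite.

\section{Conclusion}

Equations \eqref{eq:Bn} and \eqref{eq:B2} give the massive bubble and all sunset kernels of the Gaussian model, together with their extension across the null cone. The cancellation of the massless pole found in Ref.~\cite{T26} does not persist at one loop. The same quantity $A_2$ that fixes the residue of the bubble fixes the linear growth of the two-loop chain and of the three-loop self-energy. Since the latter divergence is nonlocal, the constant-width model is neither perturbatively finite nor renormalizable by local counterterms. Boundedness of the propagator therefore does not imply the all-order finiteness asserted in Ref.~\cite{T22}.

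These statements concern off-shell kernels at fixed order. They do not exclude resummations or nonlocal subtractions. They also rely on the reality of the propagator, so they do not apply to the smeared Feynman kernels of Refs.~\cite{Ford,Matsui}. Appendix~\ref{app:width} shows that the assumption of Lorentz invariance cannot be dropped.

\appendix
\section{Distance-dependent Gaussian widths}\label{app:width}

Take $m=0$ and, in a preferred frame, replace $\mu$ in \eqref{eq:model} by
\begin{equation}
\mu(\rho)=\mu_0(1+\rho/\rho_0)^\nu,\qquad\rho=|\mathbf y|,\qquad\nu\ge0,
\end{equation}
with $\mu_0,\rho_0>0$. Equation \eqref{eq:U} then holds with
\begin{equation}
h_\rho(\tau)=\frac1{64\pi^3\mu(\rho)^2}\exp\Bigl[-\frac{(\tau^2-\rho^2)^2}{2\mu(\rho)^2}\Bigr].
\end{equation}
The norm $\|h_\rho\|_1$ is bounded for bounded $\rho$. The inequality $|\tau^2-\rho^2|\ge\rho\,\bigl||\tau|-\rho\bigr|$ then gives $\|h_\rho\|_1\le C(1+\rho)^{-1-\nu}$. As in \eqref{eq:Ubound}, it follows that $\|U_\varphi(\cdot,r\bn)\|_2\le C(1+r)^{-1-\nu}$ for $\varphi=(1+|x^0|+|\bx|)^{-6-\nu}$. If $\nu>1/2$, then $U_\varphi\in L^2(\R^4)$, and $\mathcal C_L$ converges in $\mathcal S'(\R^8)$ by dominated convergence.

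Suppose instead that $\nu\le1/2$. For large $\rho$, the shrinking interval $|\tau-\rho|\le\mu(\rho)/\rho$ satisfies $|\tau^2-\rho^2|\le3\mu(\rho)$. The integral of $h_\rho$ over it is therefore at least $c\rho^{-1-\nu}$. For nonzero $\varphi\ge0$ in $C_c^\infty$ and large $r$, the integral of $U_\varphi$ over a time interval of fixed length about $t=r$ is then at least $cr^{-1-\nu}$. The Cauchy--Schwarz inequality gives $\int U_\varphi^2\,\dd^4z\ge c\int^\infty r^{-2\nu}\,\dd r=\infty$, and so $\mathcal C_L[\varphi\otimes\varphi]\to\infty$. Hence
\begin{equation}
\boxed{\;\mathcal C_L\text{ converges as }L\to\infty\quad\Longleftrightarrow\quad\nu>\tfrac12.\;}
\end{equation}
Equivalently, the variance $\langle\sigma_1^2\rangle=\mu(\rho)^2/2$ of the interval fluctuation must grow faster than $\rho$.

\section{Analytic checks}

By \eqref{eq:MB}, the sum $T_0(x)+T_0(-x)$ is the contour integral with $j=0$, $w=|x|$ and the additional factor
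\begin{equation}
1+\cos2\pi v=\frac{2\pi^2}{\Gamma(\frac12+v)^2\,\Gamma(\frac12-v)^2}.
\end{equation}
The gamma functions reduce to $\Gamma(v)\Gamma(v+1)/\Gamma(\frac12-v)$, so $T_0(x)+T_0(-x)=\pi H(x^2/16)$. Equation \eqref{eq:master} with $f=k_\mu$ then reproduces \eqref{eq:known}.

Equation \eqref{eq:S2} gives $S_2(0)=m^2/(64\pi^2)$. This agrees with the direct evaluation of $\int b_m^2\,\dd u$ from $\int_0^\infty J_1(z)^2\,\dd z/z=1/2$. Finally, although $b_m$ itself does not satisfy \eqref{eq:class}, setting $n=1$ in \eqref{eq:Sn} gives $-4\pi S_1(-q)/q=m^2/[q(q-m^2)]$, the known transform of the tail away from its poles.

\end{document}
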